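# Quantum Ergodicity Induced by Magnetization in Ferrite-Filled Sector Resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computed spectra indicate that a metallic cavity filled with magnetized ferrite becomes wave-chaotic above cutoff, even if its cross section is an integrable circle sector. We prove quantum ergodicity for this system. For each nonzero axial mode number, Maxwell's equations reduce exactly to two Helmholtz waves that are converted into each other at the wall. For every sector angle, and all but countably many frequencies at which both waves propagate, almost all modes become equidistributed in position and direction as the radius grows. Their intensity is shared between the two waves in the ratio of the squared wavenumbers. No ergodicity hypothesis is made, and the interference of recombining rays is treated exactly. The conclusion fails for the unmagnetized sector and for the magnetized disk.

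## I. Introduction

Below its first axial cutoff, a flat microwave cavity obeys the equation of a quantum billiard, so its shape decides whether its modes are regular or chaotic. The basic rigorous statement is the quantum ergodicity theorem: if the billiard is ergodic, then almost all eigenfunctions are equidistributed in phase space [1,2].

Zhang, Zhang and Dietz [3] found that a filling of magnetized ferrite changes this picture above cutoff. Their simulations of a $60^\circ$ sector gave the level statistics of the Gaussian orthogonal ensemble (GOE), although the sector billiard is integrable. They concluded that the magnetization induces chaos regardless of shape. Related experiments with a ferrite insert show a transition away from Poisson statistics [4]. To our knowledge, no chaotic property of these resonators has been proved.

The mechanism, as we show below, is ray splitting, which is known numerically to enhance chaos [5]. Jakobson, Safarov and Strohmaier [6] proved a quantum ergodicity theorem for ray splitting at a discontinuity of a metric, under an ergodicity hypothesis on the branching dynamics. If split rays almost never recombine, this hypothesis concerns a Markov process, and Colin de Verdière constructed examples on closed manifolds [6,7]. Recombination is a real obstacle. On finite quantum graphs it prevents quantum ergodicity even though the Markov process is ergodic [8]. In the sector, rays recombine on a set of positive measure.

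In this work we prove that the ferrite-filled sector is nevertheless quantum ergodic, for every opening angle. We know of no earlier proof that mode conversion makes an integrable planar billiard quantum ergodic. Section II reduces Maxwell's equations to a two-wave problem. Section III determines which rays recombine and proves ergodicity with their interference included. Section IV derives the consequences for the modes, and Sec. V discusses their scope.

## II. Wave Equations for a Ferrite-Filled Resonator above Cutoff

The cavity has perfectly conducting walls, height $h$ and cross section $R\Omega$, where $\Omega$ is the sector of unit radius and angle $\alpha\in(0,2\pi)$. We use the lossless medium of Ref. [3]. The permittivity $\epsilon$ and the axial permeability $\mu_z$ are positive constants. The transverse permeability is $\mu+\kappa\sigma$, with

$$
\sigma=\begin{pmatrix}0&-i\\ i&0\end{pmatrix},\qquad \mu_\pm=\mu\pm\kappa=1+\frac{\omega_M}{\omega_L\mp\omega},\qquad \omega_L,\omega_M>0 .
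$$

In suitable units $\nabla\times\vec E=ik_0\hat\mu\vec H$ and $\nabla\times\vec H=-ik_0\epsilon\vec E$, where $k_0=\omega/c$. The modes split into independent families with $k_z=q\pi/h$:

$$
\vec E=\mathbf e\sin k_zz+u\,\vec e_z\cos k_zz,\qquad \vec H=\mathbf h\cos k_zz+v\,\vec e_z\sin k_zz .
$$

The family $q=0$ is the Dirichlet billiard. We fix $q\ge1$ and eliminate the transverse fields $\mathbf e,\mathbf h$, as in the theory of ferrite waveguides [9]. With $X=\sigma\mathbf h/k_0$ and $Y=-\sigma\mathbf e/k_0$, Maxwell's equations read

$$
\begin{pmatrix}\nabla u\\ \nabla v\end{pmatrix}
=k_0\begin{pmatrix}k_0(\mu+\kappa\sigma)&-k_z\sigma\\ -k_z\sigma&k_0\epsilon\end{pmatrix}\begin{pmatrix}X\\Y\end{pmatrix},\qquad
-\nabla\cdot X=\epsilon u,\quad -\nabla\cdot Y=\mu_zv. \tag{1}
$$

On the side wall, $u=0$ and $\vec n\cdot Y=0$. The matrix in Eq. (1), including its prefactor, has the inverse $G=G_s+G_a\sigma$, where

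$$
G_s\pm G_a=\frac1{D_\pm}\begin{pmatrix}\epsilon&\pm k_z/k_0\\ \pm k_z/k_0&\mu_\pm\end{pmatrix},\qquad D_\pm=\epsilon\mu_\pm k_0^2-k_z^2 .
$$

We work in the *two-wave band* $D_\pm>0$, $\omega\neq\omega_L$, where $G$ is positive definite. For the sector of Ref. [3] and $q=1$, this band begins near 1.71 GHz and contains the interval in which GOE statistics were reported.

Since $\nabla\cdot\sigma\nabla=0$, the bulk equation for $w=(u,v)$ is $-G_s\Delta w=Mw$, with $M=\mathrm{diag}(\epsilon,\mu_z)$. Put $w=Vf$, where $V$ is real, $V^TG_sV=1$ and $V^TMV=\mathrm{diag}(k_1^2,k_2^2)$. The trace and determinant of $G_s^{-1}M$ give

$$
k_1^2+k_2^2=\frac{(\mu_z+\mu_-)D_++(\mu_z+\mu_+)D_-}{2\mu},\qquad k_1^2k_2^2=\frac{\mu_zD_+D_-}{\mu}. \tag{2}
$$

The off-diagonal entry of $G_s$ is proportional to $\kappa k_z\neq0$. Hence we may take $0<k_1<k_2$, and both entries in the first row of $V$ are nonzero. Let $b$ be a real unit vector orthogonal to that row, so that $b_1b_2\ne0$. Rescaling the cross section to $\Omega$ and putting $\lambda=R^2$, we obtain

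$$
-\Delta f_j=\lambda k_j^2f_j\ \text{ in }\Omega,\qquad b^\perp\!\cdot f=0,\quad(\partial_n-i\gamma\partial_s)(b\cdot f)=0\ \text{ on }\partial\Omega . \tag{3}
$$

Here $s$ is the counterclockwise arclength, and

$$
\gamma=\frac{(G_a)_{22}}{(G_s)_{22}}=\frac{\mu_+D_--\mu_-D_+}{\mu_+D_-+\mu_-D_+}=\frac{-2\kappa k_z^2}{\mu_+D_-+\mu_-D_+},\qquad|\gamma|<1 .
$$

Fields of finite energy correspond to weak solutions of Eq. (3), defined by the form

$$
Q[f]=\int_\Omega|\nabla f|^2+\gamma\,\overline{\nabla(b\cdot f)}\cdot\sigma\nabla(b\cdot f)\ \ge\ (1-|\gamma|)\int_\Omega|\nabla f|^2 \tag{4}
$$

on $\{f\in H^1:b^\perp\!\cdot f\in H^1_0\}$. Put $\Psi=(k_1f_1,k_2f_2)$, so that $|\Psi|^2=\epsilon|u|^2+\mu_z|v|^2$. The form defines a self-adjoint operator $\hat H$ with compact resolvent, acting on $\Psi\in L^2(\Omega;\mathbb C^2)$. The cavity resonates at $\omega$ in family $q$ exactly when $R^2$ is an eigenvalue $\lambda_n(\omega)$ of $\hat H$.

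Consider plane waves at a wall, with tangential momentum $\xi$ and normal momenta $p_j=(k_j^2-\xi^2)^{1/2}$. The boundary conditions give

$$
A^{\rm in}+A^{\rm out}=\frac{2\sum_jb_jp_jA_j^{\rm in}}{W+i\gamma\xi}\;b,\qquad W=b_1^2p_1+b_2^2p_2 .
$$

The flux-normalized scattering matrix is therefore

$$
S_{jl}(\xi)=-\delta_{jl}+\frac{2b_jb_l\sqrt{p_jp_l}}{W+i\gamma\xi}. \tag{5}
$$

For $|\xi|<k_1$ it is unitary, $S_{12}=S_{21}\neq0$, and its diagonal entries vanish for at most two values of $\xi$. For $k_1<|\xi|<k_2$, wave 1 is evanescent, $W+i\gamma\xi\ne0$, and $|S_{22}|=1$.

## III. Ray Analysis

### A. Rays in the sector

Phase space consists of two copies of $\Omega\times\mathbb R^2$, with Hamiltonian $H=|p|^2/k_j^2$ for rays of type $j$. By scaling it suffices to study the shell $H=1$. The *amplitude* of a ray is the product of the entries of $S$ that it meets.

We unfold the reflections at the straight walls. The walls then lie at the polar angles $m\alpha$, $m\in\mathbb Z$. The angular momentum $L$ is positive, and a rotation by $2\alpha$ gives the same physical state. A chord of type $j$ with midpoint at polar angle $\theta$ ends at the angles $\theta\pm\varphi_j(L)$, where

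$$
\varphi_j(L)=\arccos(L/k_j).
$$

At the arc, $L$ is conserved, and the type can change if $L<k_1$.

The chord meets wall $m$ if $\psi=m\alpha-\theta$ lies in $(-\varphi_j,\varphi_j)$. It does so at radius $r=L/(k_j\cos\psi)$, with radial momentum $k_j\sin\psi$. A change of type at a straight wall preserves these two quantities and changes $L$. We call this event a *refraction*. A stretch of ray without refractions is a *run*.

Along a run $L$ is fixed, and $\theta$ advances by $n\cdot\varphi=n_1\varphi_1+n_2\varphi_2$. Here $n_j$ counts the half-chords of type $j$ between the first and last midpoints. The initial type and $n$ determine the final type.

All ray maps are analytic and preserve phase-space measure. We may therefore discard, as a null set, all initial points having a ray that meets a corner, a grazing or critical angle, or a zero of $S_{jj}$. We may also assume that $\alpha$ and the $\varphi_j(L)$ that occur are rationally independent on every run. Indeed, a nontrivial integer combination of them is a nonzero analytic function of $L$.

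**Lemma 1.** *Almost every initial point has only finitely many rays of a given duration.*

*Proof.* Branching is at most binary, so it suffices to exclude a ray with infinitely many hits in finite time. If it has finitely many straight-wall hits, then $L$ is eventually constant and the chord durations are bounded below. Otherwise these hits alternate between the two walls and converge to the apex, so eventually the arc is not met. This requires $\alpha<\pi$. The radial momentum is then conserved at each hit and increases by at least $k_1(1-\cos\alpha)$ between hits. This is impossible, because it is bounded by $k_2$. ∎

### B. Recombining rays

Permuting the full chords of a run does not change its endpoint. We show that this is the only kind of recombination. The argument uses field extensions, a tool also used to prove that groups of algebraic maps are free [10].

A *word* consists of $N\geq1$ refractions $j_i\to j_i'$, joined by integer data $(m_i,n_i)\in\mathbb Z\times\mathbb Z^2$ for $i<N$. It defines $L_N$ as a function of $(k_1,k_2,L_0,\psi_1)$ through

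$$
k_{j_i'}\sin\psi_i'=k_{j_i}\sin\psi_i,\qquad L_i=L_{i-1}\frac{\nu_i'}{\nu_i},\qquad \psi_{i+1}=\psi_i'+m_i\alpha-n_i\cdot\varphi(L_i), \tag{6}
$$

where $\nu_i=k_{j_i}\cos\psi_i$ and $\nu_i'=k_{j_i'}\cos\psi_i'$. The word is *reduced* if $n_i=0$ implies both $j_{i+1}=j_i'$ and $m_i\alpha\notin\pi\mathbb Z$.

**Lemma 2.** *For a reduced word, $L_N-L_0$ does not vanish identically on any open set of $(k_1,k_2,L_0,\psi_1)$.*

*Proof.* Regard $\mathbb R(k_1,k_2,L_0,\tan\frac{\psi_1}2)$ as a field of real meromorphic germs. To evaluate the word, we adjoin the square root $\nu_1'$, then those roots $(k_j^2-L_1^2)^{1/2}$ for which $n_{1j}\ne0$, then $\nu_2'$, and so on. We claim that every root doubles the degree. Given this, $L_N=L_{N-1}\nu_N'/\nu_N$ does not lie in the field preceding $\nu_N'$, whereas $L_0$ does, and the lemma follows.

Suppose the claim holds up to a field $F$. Take any real solution of the equations defining $F$ in which all roots and all denominators $\nu_i$ are nonzero. The roots may have either sign, and either $k_j$ may be the larger one. Since each extension so far is proper, this solution embeds $F$ in the real meromorphic germs at that point. Thus an element that is negative at one such solution is not a square in $F$.

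It therefore suffices to construct, for each $N$, real solutions of the preceding equations such that

- (a) the radicand $\nu_N'^2$ is negative;
- (b) $\nu_N'$ is real and nonzero, and $L_N^2$ lies between $k_1^2$ and $k_2^2$ in one solution and above both in another.

Case (b) shows that $k_1^2-L_N^2$, $k_2^2-L_N^2$ and their product are all nonsquares.

Take $\{k_1^2,k_2^2\}=\{1,1+\delta\}$ and $\nu_N^2=x\delta$, with $x>0$ fixed and $\delta\downarrow0$. We solve Eq. (6) backwards. At each refraction we may choose between $\psi_i$ and $\pi-\psi_i$. Let $l,\dots,N$ be the longest final group of refractions joined by $n_i=0$.

Within this group, let $d_i$ be the limit of $\psi_i'-\pi/2$ modulo $\pi$. Then

$$
d_N=0,\qquad d_{i-1}=\pm d_i-m_{i-1}\alpha,
$$

and the sign is ours to choose. We can arrange that $d_i\neq0$ when $N-i$ is odd, and $d_i\ne\pi/2$ when $N-i$ is even. Indeed, if the two candidates for $d_{i-1}$ differ, one of them is allowed. If they coincide, then either $d_i=0$ with $N-i$ even, or $d_i=\pi/2$ with $N-i$ odd. The candidate is then allowed because $m_{i-1}\alpha\notin\pi\mathbb Z$.

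Call refraction $i$ *grazing* if $d_i=0$. Types alternate within the group, so all grazing refractions go in the same direction as the last one. The other refractions change the angle by $O(\delta)$, up to the chosen reflection, and change $|L|$ by a factor $1+O(\delta)$. Thus $|\nu'|$ at a grazing refraction equals $|\nu|$ at the next grazing refraction, up to $O(\delta)$.

For (a), take $k_{j_N'}<k_{j_N}$ and $x=1/2$. Then $\nu_N'^2=-\delta/2$. Going backwards through the grazing refractions, $\nu_i^2/\delta$ tends to $x,x+1,\dots$, so all earlier roots in the group are real and nonzero. We may prescribe $L_{l-1}=L_*\in(0,1)$ freely.

For (b), take $k_{j_N'}>k_{j_N}$ and $x>N$. The limits are now $x,x-1,\dots,x-g+1$, where $1\le g\le N$ counts the grazing refractions. Prescribe $L_N^2=1+\delta/2$ or $L_N^2=1+2\delta$. With a suitable sign of $L_N$,

$$
L_{l-1}\to L_*=\sqrt{(x-g+1)/(x+1)}\in(0,1).
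$$

In both cases we can arrange that $\varphi_*=\arccos L_*\notin\mathbb Q\alpha+\mathbb Q\pi$. For $i<l$, choose $\psi_i$ close to $\psi_i'$, and give $\varphi_j(L_i)$ the sign of $n_{ij}$. Since $n_{l-1}\ne0$, each $\psi_i'$ tends to a positive integer multiple of $\varphi_*$ plus an element of $\mathbb Q\alpha+\mathbb Q\pi$. None of these refractions is grazing, and all the earlier $L_i$ tend to $L_*<1$. The remaining roots are therefore real and nonzero for small $\delta$. ∎

**Lemma 3.** *There is a countable set $\mathcal T_\alpha\subset(0,1)$ with the following property. If $k_1/k_2\notin\mathcal T_\alpha$, then for almost every initial point, two rays with the same endpoint in phase space differ only in the order of the full chords within each run.*

*Proof.* By homogeneity set $k_2=1$. Cover the domain of each reduced word by countably many boxes in $(k_1,L_0,\psi_1)$. By Lemma 2 and analyticity, in each box the values of $k_1$ for which $L_N-L_0$ vanishes identically are isolated. Let $\mathcal T_\alpha$ collect these values. For any other ratio, $L_N\neq L_0$ almost everywhere, for every reduced word.

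Given two rays with a common start and end, delete their initial runs and refractions as long as the data $(m,n)$ agree. Suppose a refraction remains. Following one ray backwards from the end, and then the other forwards, gives a word with $L_N=L_0$.

This word is reduced. If $n_i=0$, the adjacent types agree, and $|m_i\alpha|<\pi$ because the physical angles lie in $(-\pi/2,\pi/2)$. Moreover $m_i\neq0$. Within a ray this holds because the polar angle increases, and at the junction it holds because the two sets of data differ. So this case has measure zero.

Thus all refractions agree. Rational independence shows that $n$ also agrees on the last run. ∎

From now on we assume $k_1/k_2\notin\mathcal T_\alpha$.

### C. Absence of dark states

A refraction $c$ is specified by its wall, its change of type, and $(r,\xi)$. Put $dc=dr\,d\xi$ and $\rho(c)=|S_{12}(\xi)|^2$.

Let $z$ and $y$ be phase points or refractions. We denote by $K(z,y)$ the sum of the amplitudes of all runs from $z$ to $y$, omitting the factors $S_{12}$ at the ends. By rational independence these runs have a common duration $\tau(z,y)$. Arc hits act unitarily, and each wall crossing removes the fraction $\rho$ of the arriving intensity if refraction is possible there. Hence

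$$
\sum_{y:\,\tau(z,y)=t}|K(z,y)|^2+\sum_{c:\,\tau(z,c)<t}\rho(c)|K(z,c)|^2=1. \tag{7}
$$

Interference might allow part of the intensity to avoid refraction forever. The next lemma excludes such dark states.

**Lemma 4.** *For almost every phase point or refraction $z$,*

$$
\sum_c\rho(c)|K(z,c)|^2=1=\sum_c\rho(c)|K(c,z)|^2. \tag{8}
$$

*Proof.* We prove the first identity. The second follows by reversing the rays and transposing $S$.

If $L>k_1$, the run is a single ray of type 2. Its arc hits equidistribute modulo $2\alpha$. It therefore crosses a wall with $|\xi|<k_1/2$ infinitely often, losing at least a fixed fraction of its intensity each time.

Let $L<k_1$. Label the arc hits by $\mathbf N\in\mathbb Z^2$, at the angles $\theta_0+2\mathbf N\cdot\varphi$. Chords of types 1 and 2 are the horizontal and vertical directed edges of this lattice. Each vertex carries a unitary matrix $S(\pm L)$ with nonzero entries. Each edge $e$ carries the product $t_e\ne0$ of the factors $S_{jj}$ at its wall crossings.

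Call $e$ *lossy* if $|t_e|<1$. This holds whenever the chord crosses a wall near its midpoint. By minimality of irrational rotations, there is a $J$ such that any $J$ consecutive edges in a row or column include a lossy one.

Start a unit amplitude at the beginning of $e$ and propagate it to the edges leaving the diagonal $N_1+N_2=n$. The norm of any finite superposition of such waves is nonincreasing in $n$. Their inner products therefore converge as $n\to\infty$, and the limits form the Gram matrix of vectors $g_e$ in a Hilbert space. The intensity that is never refracted is $\|g_e\|^2$. These vectors satisfy

$$
g_e=t_e\sum_{e'}S_{e'e}\,g_{e'}, \tag{9}
$$

where $e'$ runs over the two successors of $e$.

Write $\|g_e\|^2=s_j(\theta)$ and $t_e=t_j(\theta)$, where $j$ is the type of $e$ and $\theta$ is its initial angle modulo $2\alpha$. Use unitarity in Eq. (9) and integrate over the angle of the vertex. This gives

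$$
\sum_j\int s_j(\theta)\left(|t_j(\theta)|^{-2}-1\right)d\theta=0 .
$$

So for almost every $\theta_0$, $g_e=0$ on all lossy edges.

Next we show that the $g_e$ span a space of dimension at most $J$. Let a linear functional annihilate the vectors on $J$ adjacent vertical edges between two rows. Its values on the $g_e$ satisfy Eq. (9). If two of the four values at a vertex vanish, then all four do, because $S$ is invertible and has nonzero entries.

In each neighboring row, a lossy horizontal edge supplies a second zero at one of the $J$ vertices. Zeros then spread along the row to all $J$ vertices. Repeating this row by row, the functional vanishes on a whole vertical strip. A lossy edge in the adjacent column then forces it to vanish on that column, and so on. Thus it vanishes on every $g_e$, which proves the dimension bound.

The Gram matrix of the edges leaving one diagonal is at most the identity and has rank at most $J$. Hence $\sum\|g_e\|^2\le J$ over these edges. On integration over $\theta_0$, each of the infinitely many vertices of the diagonal contributes the same amount $\int(s_1+s_2)\,d\theta$. This amount must be zero. ∎

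The last step is the counting argument familiar from ergodic Schrödinger operators [11].

### D. Ergodicity with interference

Let $\mathcal A_t(z,y)$ be the sum of the amplitudes of all rays from $z$ to $y$ of duration $t$. For a bounded function $a$ on the energy shell, put

$$
\Pi_ta(z)=\sum_y|\mathcal A_t(z,y)|^2a(y).
$$

This is the analogue of the transfer operators of Ref. [6]. Let $\bar a$ be the mean of $a$ with respect to the Liouville measure $dy$.

**Proposition 5.** *For almost every $z$, $\ T^{-1}\int_0^T\Pi_ta(z)\,dt\to\bar a$ as $T\to\infty$.*

*Proof.* By Lemma 3, the points $z,y$ determine the refractions $c_1,\dots,c_n$ between them. Hence

$$
|\mathcal A_t(z,y)|^2=|K(z,c_1)|^2\rho(c_1)\,|K(c_1,c_2)|^2\cdots\rho(c_n)\,|K(c_n,y)|^2. \tag{10}
$$

Consider the Markov chain on refractions that jumps from $c$ to $c'$ with probability $\rho(c')|K(c,c')|^2$, after the time $\tau(c,c')$. The first identity in Eq. (8) shows that these probabilities sum to one. The second, together with area preservation, shows that the finite measure $\rho\,dc$ is stationary.

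*The chain is ergodic.* Let $I$ be an invariant set, and fix a typical $L$. For a refraction $c$ with outgoing angular momentum $L$, let $\theta(c)$ be the angle at which its outgoing chord ends. For $c'$ with incoming angular momentum $L$, let $\theta'(c')$ be the angle at which its incoming chord begins. Suppose that

$$
\theta'(c')=\theta(c)+2n\varphi_2(L)\pmod{2\alpha},\qquad n\geq 0 .
$$

Then exactly one run joins $c$ to $c'$, namely the one whose full chords all have type 2. No cancellation is possible, so $K(c,c')\neq0$ and $1_I(c)=1_I(c')$.

The rotation by $2\varphi_2$ is ergodic, and both families of refractions occupy sets of angles of positive measure. Hence $1_I$ equals one constant $\chi(L)$ almost everywhere on both families. Applying this to the two sides of a single refraction gives

$$
\chi(L_1)=\chi(L_2),\qquad L_j=r\sqrt{k_j^2-\xi^2},
$$

for almost all $0<r<1$ and $0<\xi<k_1$. Since $k_1\ne k_2$, the map $(r,\xi)\mapsto(L_1,L_2)$ is a local diffeomorphism, and $L_2$ covers $(0,k_2)$. Therefore $\chi$ is almost everywhere constant near each point of $(0,k_2)$, and so on the whole interval.

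*Time averages.* Let $\hat a(c,s)$ be the average of $a(y)$ over the points with $\tau(c,y)=s$, weighted by $|K(c,y)|^2$. By Eq. (7), the total weight is the probability that no jump occurs within time $s$. Equation (10) therefore says that

$$
\Pi_ta(z)=\mathbb E_z\,\hat a(c_n,t-t_n),
$$

where $c_n$ is the last state reached by time $t$, $t_n$ is its arrival time, and $c_0=z$.

The expected integral of $\hat a$ between two jumps, integrated against the stationary measure, is

$$
\int\rho(c)\,dc\int_0^\infty ds\sum_{y:\,\tau(c,y)=s}|K(c,y)|^2a(y)=\int a(y)\sum_c\rho(c)|K(c,y)|^2dy=\int a\,dy .
$$

Here we used $dy=dc\,ds$ along each family of runs, and then Eq. (8). Taking $a=1$ shows that the mean waiting time is finite. By Birkhoff's theorem, the time average of $\hat a$ converges almost surely to $\int a\,dy/\int dy=\bar a$.

Starting from almost any $z$, the first jump occurs almost surely by Lemma 4. It lands at a typical refraction, because ray maps preserve null sets. Bounded convergence completes the proof. ∎

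## IV. Results

### A. Field distributions

An *observable* is a smooth $2\times2$ matrix function $a(x,\vartheta)$ of position and propagation direction, compactly supported in $\Omega$. Let $\mathrm{Op}(a)$ be a pseudodifferential operator of order zero with this principal symbol and with kernel compactly supported in $\Omega\times\Omega$. The Liouville mean is

$$
\bar a=\sum_{j=1}^2\frac{k_j^2}{k_1^2+k_2^2}\int_\Omega\int_0^{2\pi}a_{jj}(x,\vartheta)\frac{d\vartheta\,dx}{2\pi|\Omega|}.
$$

Let $N(\lambda)$ count the eigenvalues $\lambda_n\le\lambda$.

**Theorem 1.** *Let $0<\alpha<2\pi$, $b_1b_2\ne0$, $|\gamma|<1$, and let $k_1/k_2\in(0,1)$ lie outside the countable set $\mathcal T_\alpha$. For every orthonormal eigenbasis $\Psi_n$ of $\hat H$ and every observable $a$,*

$$
\lim_{\lambda\to\infty}\frac1{N(\lambda)}\sum_{\lambda_n\le\lambda}\big|\langle\Psi_n,\mathrm{Op}(a)\Psi_n\rangle-\bar a\big|^2=0. \tag{11}
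$$

*Moreover, for every measurable $D\subset\Omega$, along a subsequence of density one,*

$$
\int_D|\Psi_{n,j}|^2\to\frac{k_j^2}{k_1^2+k_2^2}\,\frac{|D|}{|\Omega|},\qquad j=1,2. \tag{12}
$$

We first connect $\Pi_t$ with the waves. Let $\hbar$ be a small parameter and $U_t=e^{-it\hbar\hat H}$. Let $\Phi_z$ be the normalized Gaussian coherent state at the phase point $z$, placed in the corresponding component and cut off away from the boundary. For a real, smooth, compactly supported function $a$ on phase space, vanishing near $p=0$, put

$$
A=(2\pi\hbar)^{-2}\int a(z)\,|\Phi_z\rangle\langle\Phi_z|\,dz .
$$

This operator is uniformly bounded. It agrees with the usual semiclassical quantization of $a$ up to $O(\hbar)$.

**Lemma 6.** *For almost every $(z,t)$ with $t>0$, $\ \langle U_t\Phi_z,AU_t\Phi_z\rangle\to\Pi_ta(z)$ as $\hbar\to0$.*

*Proof.* By Lemma 1 there are finitely many rays. All their hits are transversal and avoid corners and critical angles. We use the Gaussian beam construction [12]. On a segment of type $j$, the beam is $\hbar^{-1/2}Be^{i\Theta/\hbar}$. The eikonal equation $\partial_t\Theta+|\nabla\Theta|^2/k_j^2=0$ and the transport equations hold to infinite order on the ray, and $\mathrm{Im}\,\Theta$ has positive definite spatial Hessian there.

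At a hit, each outgoing phase is required to agree with the incoming phase on the boundary, as a Taylor series in $(t,s)$. This determines it, because $p_l\ne0$, and transversality preserves the positivity of the Hessian. If $p_1$ is imaginary, we take the decaying root, which gives a boundary layer present only near the time of the hit.

The boundary conditions determine the outgoing amplitudes order by order, because $W+i\gamma\xi\neq0$. At leading order they give Eq. (5). After an $O(\hbar^\infty)$ correction, the sum of the beams lies in the domain of $\hat H$ and solves the evolution equation up to $O(\hbar^\infty)$. By Duhamel's formula and flux conservation, $U_t\Phi_z$ equals, up to $o(1)$ in norm, the sum over rays of the ray amplitude times a normalized Gaussian centered at the endpoint.

Cross terms between different endpoints tend to zero. It remains to show that rays with the same endpoint carry the same Gaussian, including its phase. In the unfolded picture, a wall crossing without refraction only multiplies the leading term by $S_{jj}$. By Lemma 3, it thus suffices to interchange two consecutive full chords.

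On the arc, a chord of type $j$ shifts time and angle by functions of $(H,L)$ alone. The two chord maps commute, and their actions add. Both orders therefore give the same boundary phase to second order. The transport equation carries $\sqrt{p_j}\,B$ as a half-density in $(t,s)$, so by the chain rule the two leading amplitudes agree up to sign. This sign is continuous in $k_1$ as $k_1$ increases to $k_2$. At $k_1=k_2$ the two paths coincide, so the sign is positive. ∎

*Proof of Theorem 1.* We follow the usual variance argument [1,2], with Lemma 6 in place of Egorov's theorem.

*Step 1: observables of zero mean.* Suppose that the function $a$ defining $A$ has zero mean on every energy shell. Put

$$
C_\hbar(t)=(2\pi\hbar)^2\,\mathrm{tr}(AU_t^*AU_t)=\int a(z)\langle U_t\Phi_z,AU_t\Phi_z\rangle\,dz .
$$

In the eigenbasis, the trace is $\sum_{n,m}|A_{nm}|^2\cos[t\hbar(\lambda_n-\lambda_m)]$. Positivity of the Fejér kernel gives

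$$
(2\pi\hbar)^2\sum_n|A_{nn}|^2\le\frac2{T^2}\int_0^T\!\!\int_0^sC_\hbar(t)\,dt\,ds .
$$

Let $\hbar\to0$ using Lemma 6, and then $T\to\infty$ using Proposition 5. Dominated convergence applies in both limits, and we obtain

$$
\hbar^2\sum_n|A_{nn}|^2\to0. \tag{13}
$$

*Step 2: small sets and the Weyl law.* Equation (4) and comparison with the Neumann Laplacian give $N(\lambda)\le C\lambda$ for $\lambda\ge1$. Extend the $\Psi_n$ with $\lambda_n\le\lambda$ to the plane by an operator bounded on $L^2$ and $H^1$, and split them at the Fourier radius $\Lambda\sqrt\lambda$. Each high-frequency part has squared norm at most $C\Lambda^{-2}$. By the Hilbert–Schmidt bound, the low-frequency parts have total mass at most $C|O|\Lambda^2\lambda$ on any measurable set $O$. Optimizing $\Lambda$ gives

$$
\sum_{\lambda_n\le\lambda}\int_O|\Psi_n|^2\le C\lambda|O|^{1/2}. \tag{14}
$$

Also $\|(\hbar^2\hat H-H(z))\Phi_z\|\to0$. Hence, for any $a$ as in Lemma 6 and any continuous compactly supported $g$,

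$$
(2\pi\hbar)^2\,\mathrm{tr}\big(A\,g(\hbar^2\hat H)\big)\to\int a\,g(H)\,dz. \tag{15}
$$

By the Helmholtz equation and interior elliptic estimates, $\Psi_{n,j}$ is concentrated at momenta $|p|=\hbar k_j\sqrt{\lambda_n}$ in the interior. For $\hbar^2\lambda_n\in[1,2]$, we may therefore multiply a diagonal observable by a cutoff in $H$ equal to one near $[1,2]$. This changes its expectation by $o(1)$. Equations (14) and (15), summed over dyadic intervals, now yield

$$
N(\lambda)\sim\frac{|\Omega|(k_1^2+k_2^2)}{4\pi}\,\lambda. \tag{16}
$$

*Step 3: general observables.* Off-diagonal entries of $a$ contribute $o(1)$, because the two components are concentrated at different $|p|$. So let $a$ be diagonal and, without loss of generality, real.

Choose $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ outside a set $O$ of small area. The observable $a-\bar a\zeta/\bar\zeta$ has zero mean. By Eqs. (13) and (16), it satisfies Eq. (11). By Eq. (14), the mean square of $\langle\Psi_n,\zeta\Psi_n\rangle/\bar\zeta-1$ is at most $C|O|^{1/2}$. Letting $|O|\to0$ proves Eq. (11).

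Finally, approximate $1_D$ by bounded smooth functions outside sets of small area. Equations (11) and (14) then give Eq. (12). ∎

### B. Resonances in a frequency window

Theorem 1 concerns a fixed frequency and a growing radius. In a measurement the cavity is fixed and the frequency is swept. The result carries over to that setting, with the full dispersion of the ferrite.

Fix $q\ge1$ and a compact interval $I$ of positive length in the two-wave band. Let $\mathcal V(R)$ be the mean of $|\langle\Psi,\mathrm{Op}(a)\Psi\rangle-\bar a(\omega)|^2$ over the normalized modes of family $q$ with $\omega\in I$, in the cavity of radius $R$. At degeneracies, take the orthonormal basis that maximizes this mean.

**Theorem 2.** *For every sector angle and all $\omega_L,\omega_M>0$, Theorem 1 applies at all but countably many frequencies of the two-wave band. Moreover, for every observable,*

$$
\lim_{R_0\to\infty}\frac1{R_0}\int_{R_0}^{2R_0}\mathcal V(R)\,dR=0. \tag{17}
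$$

Thus, for most large radii, most modes of the family in the window are close to equidistribution.

*Proof.* By Eq. (2), $k_1^2k_2^2/(k_1^2+k_2^2)^2$ is a rational function of $\omega$. It is positive in the band. It vanishes at the root of $D_+$ in $(0,\omega_L)$, where $D_-\neq0$. So it is not constant, and $k_1/k_2$ lies in $\mathcal T_\alpha$ for only countably many $\omega$.

Let $\eta_n(\omega)$ be the mean squared deviation over a maximizing basis of the eigenspace of $\lambda_n(\omega)$. By Theorem 1, $\sum_{\lambda_n\le\lambda}\eta_n(\omega)=o(\lambda)$ for almost every $\omega$. This sum is $O(\lambda)$ uniformly on $I$.

Since $d(\omega\mu_\pm)/d\omega=1+\omega_M\omega_L/(\omega_L\mp\omega)^2>0$, the matrix $G^{-1}$ in Eq. (1) has a positive definite derivative in $\omega$. Hence $-CG\le dG/d\omega\le-C^{-1}G$ on $I$. In the variables $(u,v)$, neither the form domain nor $M$ depends on $\omega$. The min–max principle therefore shows that each positive $\lambda_n(\omega)$ is Lipschitz, with

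$$
-C\le\frac{d\log\lambda_n}{d\omega}\le-C^{-1}.
$$

Likewise $k_1^2+k_2^2$ is strictly increasing. By Eq. (16) at the two ends of $I$, the number of modes in the window is at least $C^{-1}R^2$ for large $R$.

Substituting $R=\sqrt{\lambda_n(\omega)}$ on each branch gives

$$
\frac1{R_0}\int_{R_0}^{2R_0}\mathcal V(R)\,dR\le\frac C{R_0^2}\int_I\ \sum_{\lambda_n(\omega)\le4R_0^2}\eta_n(\omega)\,d\omega .
$$

The right-hand side tends to zero by dominated convergence. ∎

## V. Discussion and Conclusions

The chaos inferred in Ref. [3] from computed levels of one sector has a rigorous counterpart for all sectors. Any nonzero magnetization makes each family $q\ge1$ quantum ergodic in its two-wave band, in the sense of Theorem 2. The family $q=0$ remains integrable at all frequencies, so the families should be separated when spectra are analyzed.

Equation (3) distinguishes two effects of the magnetization. Time-reversal violation resides entirely in the boundary term $i\gamma\partial_s$. Complex conjugation and the mirror reflection of the sector each reverse this term, so their product is a symmetry, consistent with the GOE statistics of Ref. [3]. Ergodicity instead comes from $k_1\neq k_2$ and $b_1b_2\ne0$. Theorem 1 holds even for $\gamma=0$.

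Both the magnetization and the shape matter. In the unmagnetized sector, and in the magnetized disk, there is an eigenbasis whose components have the radial dependence $J_\ell(k_j\sqrt\lambda\,r)$. Apply Eq. (15), which holds in these cases too, to a nonnegative function supported in $|x\times p|>\frac23k_2\sqrt H$. It shows that a positive fraction of the modes have $|\ell|\ge\frac12k_2\sqrt\lambda$. Their mass in the classically forbidden region $r<1/4$ tends to zero, so Eq. (12) fails. The shape independence suggested in Ref. [3] therefore has at least one exception.

We have not proved random-matrix level statistics, nor a rate of convergence in Eq. (11). It also remains open whether the exceptional set $\mathcal T_\alpha$ can be removed.
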